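\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\av}{\operatorname{avg}}

\title{Sums of squares of Littlewood-Richardson coefficients are \#P-complete and admit an FPRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum of the squares of the multiplicities in a representation is the dimension of its endomorphism algebra. We give a fully polynomial randomized approximation scheme (FPRAS) for this dimension, for every skew Weyl module of $GL_k$, and hence for every tensor product of irreducible polynomial representations. The rank and the shapes are arbitrary and are given in unary. In particular, $\sum_\mu(c^\nu_{\lambda\mu})^2$, $\sum_\nu(c^\nu_{\lambda\mu})^2$ and $\sum_{\lambda,\mu}(c^\nu_{\lambda\mu})^2$ each have an FPRAS. We also prove that computing the dimension exactly is \#P-complete. The algorithm is a random walk on the dual graphs of degenerate Schubert curves, and its analysis rests on the Hodge index theorem. We do not obtain an FPRAS for an arbitrary single coefficient.
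\end{abstract}

\section{Introduction}

Let $\lambda\subseteq\nu$ be partitions, let $k$ be a positive integer, and let $c^\nu_{\lambda\mu}$ denote a Littlewood-Richardson coefficient. Put
$$E_k(\nu/\lambda)=\sum_{\mu:\ \ell(\mu)\le k}(c^\nu_{\lambda\mu})^2 .$$
This is $\dim\operatorname{End}_{GL_k}(V_{\nu/\lambda})$, where $V_{\nu/\lambda}$ is the skew Weyl module. Every tensor product $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^r}$ is such a module.

Narayanan \cite{N1} proved that Kostka numbers and Littlewood-Richardson coefficients are \#P-complete with binary input. He asked whether they have an FPRAS, attributing to Mulmuley and Sohoni the conjecture that they do. We settle both questions for the sums $E_k$ with unary input: they are \#P-complete (Theorem~\ref{th:hard}) and they have an FPRAS (Theorem~\ref{th:fpras}). The conjecture itself, which concerns a single coefficient, is not settled here.

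Hardness of a single coefficient with unary input was proved recently by Panova \cite{Pa} and by Liu and Meng \cite{LM}. For approximation, Narayanan \cite{N2} treated triples lying deep inside the Littlewood-Richardson cone, where the coefficient is close to the volume of a polytope. Leake and Zhang \cite{LZ} approximate Kostka numbers to within exponential factors. The recent schemes for contingency tables and for common bases of matroids \cite{O1,O2,CL} give an FPRAS for $E_k$ when the shape consists of disjoint rows and $k$ is at least their number, since $E_k$ then counts contingency tables. Our result needs no condition on the rank, the parts, or the overlaps of the rows.

The method is as follows. We write $E_k$ as a Schubert intersection number. For two shapes that differ in one box, the two numbers are the degrees of two divisors on one curve. We degenerate this curve to a nodal curve whose dual graph can be explored in polynomial time. The Hodge index theorem bounds the electrical resistance between the two divisors in this graph, in terms of some neighbouring coefficients. These are small enough because $E_k$ is the integral of a nonnegative function over the unitary group. Adding boxes one at a time connects the given shape to the empty shape, and a random walk on the union of the graphs estimates $E_k$.

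\section{Preliminaries and Notation}\label{sec:prelim}

The {\bf size} of an input is $|\nu|+k$. An {\bf FPRAS} returns, with probability at least $3/4$, an estimate with relative error at most $\varepsilon$, in time polynomial in the size and $1/\varepsilon$.

We write $s_{\nu/\lambda}=\sum_\mu c^\nu_{\lambda\mu}s_\mu$ for the {\bf skew Schur function}, and $\lambda*\alpha$ for the skew shape made of copies of $\lambda$ and $\alpha$ sharing no row or column, so that $s_{\lambda*\alpha}=s_\lambda s_\alpha$. Integrals and norms are taken over $U(k)$ with its Haar probability measure. The $s_\mu$ with $\ell(\mu)\le k$ are orthonormal and the others vanish, so
$$E_k(\nu/\lambda)=\int|s_{\nu/\lambda}|^2=\|s_{\nu/\lambda}\|^2 .$$
A sum over $\theta\pm\Box$ runs over the partitions obtained from $\theta$ by adding or removing one box.

We use standard facts on {\bf Schubert polynomials} $\Sch_w$ and divided differences $\partial_w$ \cite{Ma}. Let $[f]_w$ be the coefficient of $\Sch_w$ in a polynomial $f$. Call $f$ {\bf positive} if all these coefficients are nonnegative. Products of positive polynomials are positive. We write $w\lessdot w'$ for a cover in the Bruhat order, $t_{ab}$ for a transposition, and $t_j=t_{j,j+1}$.

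Let $X$ be the variety of complete flags in $\C^n$, and let $B,B^-$ be the groups of upper and lower triangular matrices. For $w\in S_n$, the {\bf Schubert variety} $X_w$ is $B$-stable of dimension $\ell(w)$, and the opposite variety $X^w$ is $B^-$-stable with class $\Sch_w$. Both are normal. The degree of $f$ on $X_w$ is $[f]_w$. Put
$$e=x_1\cdots x_k,\qquad \omega_j=x_1+\dots+x_j,\qquad \nabla=\sum_i\partial/\partial x_i .$$
We need four known results.
\begin{enumerate}
\item[(F1)] Monk's rule: $\omega_j\Sch_w$ is the sum of the $\Sch_{wt_{ab}}$ with $a\le j<b$ and $w\lessdot wt_{ab}$.

\item[(F2)] Sottile's Pieri rule \cite{So}: $e\,\Sch_w=\sum_{w\to w'}\Sch_{w'}$, without multiplicities. Here $w\to w'$ means that there is a chain $w=y_0\lessdot y_1\lessdot\dots\lessdot y_k=w'$ with $y_i=y_{i-1}t_{a_ib_i}$, $a_i\le k<b_i$, and $y_1(a_1)>\dots>y_k(a_k)$.

\item[(F3)] $\nabla\Sch_w=\sum_{j:\ t_jw<w}j\,\Sch_{t_jw}$ \cite{HPSW}.

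\item[(F4)] Let $\tau(t)=\operatorname{diag}(t^{n-1},\dots,t,1)$, and let $\Gamma\subset X\times X\times\PP^1$ be the closure of the set of triples $(x,\tau(t)x,t)$ with $t\in\C^*$. The fibre $\Gamma_0$ over $t=0$ is the reduced union $\bigcup_wX_w\times X^w$ (\cite{Br}, Section 3.1; \cite{BL}).
\end{enumerate}
The relation $w\to w'$ can be tested in polynomial time. Indeed, entries in the first $k$ positions only increase along the chain, so the $a_i$ are distinct and $y_i(a_i)=w'(a_i)$. This determines the order of the $a_i$, and $b_i$ is the position of $w'(a_i)$ in $y_{i-1}$. There is only one chain to check.

\section{The problems are in \#P}

\begin{proposition}\label{prop:p}
Computing $E_k(\nu/\lambda)$ is in \#P.
\end{proposition}
{\bf Proof:}\\
It counts pairs of Littlewood-Richardson tableaux of shape $\nu/\lambda$, with entries at most $k$ and equal contents. With unary input, such a pair can be written down and checked in polynomial time.
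\\$\Box$

\begin{proposition}\label{prop:cases}
Each of the numbers
$$\dim\operatorname{End}_{GL_k}(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^r}),\qquad
\sum_\nu(c^\nu_{\lambda\mu})^2,\qquad \sum_{\lambda,\mu}(c^\nu_{\lambda\mu})^2,\qquad
\sum_{\alpha\in\Z_{\ge0}^k}K_{\nu\alpha}^2$$
is a value of $E$ at an input computable in polynomial time. Here $K_{\nu\alpha}$ is a Kostka number.
\end{proposition}
{\bf Proof:}\\
The first is $E_k(\lambda^1*\dots*\lambda^r)$. The second is its case $r=2$, $k=\ell(\lambda)+\ell(\mu)$.

Let $T=|\nu|$ and $p=\ell(\nu)$. Adding $T$ boxes to the rectangle $(T^p)$ within $2p$ rows amounts to adding a partition $\lambda$ on its right and a partition $\mu$ below it, each with at most $p$ parts. The resulting shape has coefficient $c^\nu_{\lambda\mu}$ in $s_\nu s_{(T^p)}$. So the third number is $E_{2p}(\nu*(T^p))$. Likewise, $T$ boxes added to $\kappa=((k-1)T,\dots,T,0)$ within $k$ rows form disjoint rows, and the fourth number is $E_k(\nu*\kappa)$.
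\\$\Box$

\section{Hardness Results}

Let $a_1,\dots,a_h,b,q$ be positive integers with $\sum_i a_i=qb$, and let $k=2q$. Put $U=\prod_is_{(a_i)}(x_1,\dots,x_k)$ and $\Phi=U(x)U(x^{-1})$. For $0\le j\le q$, let $\Phi_j$ be the coefficient in $\Phi$ of a monomial with $j$ exponents $b$, $j$ exponents $-b$, and all other exponents $0$.

\begin{lemma}\label{lem:mod}
Let $p\ge k$ be prime and let $0\le r\le q$. Let $\kappa$ be the rectangle with $r$ rows of length $pb-k+r$. Then
$$\int|s_\kappa U^p|^2\equiv\sum_{j=0}^r(-1)^j\binom rj\Phi_j\pmod p .$$
\end{lemma}
{\bf Proof:}\\
Let $\xi=\kappa+(k-1,\dots,1,0)$. Its entries are $0,1,\dots,k-r-1$ and $pb,\dots,pb+r-1$. By the Weyl integration formula, the integral is
$$\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\cdot\bigl(\text{coefficient of }x^{\xi-\pi\xi}\text{ in }\Phi^p\bigr).$$
Since $\Phi^p\equiv\Phi(x_1^p,\dots,x_k^p)\pmod p$, only permutations that preserve the residues of $\xi$ contribute. They are the products of some of the $r$ disjoint transpositions exchanging the entries $i$ and $pb+i$. A product of $j$ of them contributes $(-1)^j\Phi_j$.
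\\$\Box$

\begin{theorem}\label{th:hard}
Computing $E_k(\nu/\lambda)$ with unary input is \#P-complete under Turing reductions. This holds even for tensor products of irreducible representations.
\end{theorem}
{\bf Proof:}\\
Let $I$ be the number of nonnegative integer matrices with row sums $a_1,\dots,a_h$ and $q$ column sums equal to $b$. Computing $I$ from unary input is \#P-complete (\cite{LM}, Corollary 1.2). As $U$ is homogeneous of degree $qb$, we have $\Phi_q=I^2\le k^{2qb}$.

The integral in Lemma~\ref{lem:mod} is a value of $E_k$ at a tensor product. Taking $r=0,\dots,q$ gives a triangular system that determines $\Phi_q$ modulo $p$. Polynomially many primes of polynomial size then determine $\Phi_q$, and hence $I$. Membership in \#P is Proposition~\ref{prop:p}.
\\$\Box$

\section{Approximation Results}

\subsection{A graph of chains}

Fix integers $1\le k<d$, $m\ge1$ and $n>d+m$. Partitions in this subsection and the next have at most $d$ parts, each at most $n-d$. Fix a partition $\eta$, and put
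$$R=(m^k),\qquad z(\theta)=c^\theta_{\eta R},\qquad M=m+d-k<n .$$
For a partition $\theta$, let $c_1<\dots<c_d$ be the numbers $c_j=\theta_{d+1-j}+j$. For $0\le i\le d-k$, let $w(\theta,i)\in S_n$ be the permutation
$$c_{i+1},\dots,c_{i+k}\ \big|\ c_1,\dots,c_i,\,c_{i+k+1},\dots,c_d\ \big|\ \text{the other values in increasing order}.$$
We call these three groups of positions {\bf blocks}. Put
$$v=w(\eta,0),\qquad u(\theta)=w(\theta,d-k),\qquad f=e^M\Sch_v .$$
Here $\Sch_v=s_\eta(x_1,\dots,x_d)$. Let $\Omega(\theta)$ be the set of chains
$$v=w_0\to w_1\to\dots\to w_M=u(\theta).$$

\begin{lemma}\label{lem:count}
Let $\phi$ be a symmetric polynomial in $x_1,\dots,x_d$, and let $\ell(\kappa)\le k$. Then $[\phi\,e^{d-k}s_\kappa(x_1,\dots,x_k)]_{u(\theta)}$ is the coefficient of $s_\theta$ in $\phi\,s_\kappa(x_1,\dots,x_d)$. In particular,
$$|\Omega(\theta)|=[f]_{u(\theta)}=z(\theta).$$
\end{lemma}
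{\bf Proof:}\\
Let $y=u(\emptyset)\in S_d$. We have $u(\theta)=w(\theta,0)\,y$, with lengths adding, so $[\psi]_{u(\theta)}=[\partial_y\psi]_{w(\theta,0)}$ for every $\psi$. The operator $\partial_y$ commutes with multiplication by $\phi$. It sends $\Sch_{u(\kappa)}=e^{d-k}s_\kappa(x_1,\dots,x_k)$ to $\Sch_{w(\kappa,0)}=s_\kappa(x_1,\dots,x_d)$. This proves the first statement. For the second, take $\phi=s_\eta$ and $\kappa=R$, and use (F2).
\\$\Box$

Now let $|\theta|=|\eta|+km+1$ and $\theta_1<n-d$. We define a graph $G(\theta)$. An {\bf edge} is a chain that starts at $v$, ends at $u(\theta)$, and has $M$ arrows and one Bruhat cover:
$$w_0\to\dots\to w_i\lessdot w_i'\to w_{i+1}\to\dots\to w_M\qquad(0\le i\le M).$$
When $i=M$, the last term is $w_M'$. The two {\bf vertices} of this edge are the sequences obtained by deleting $w_i$ or $w_i'$.

The edges at a given vertex can be listed in polynomial time, by trying each position and each transposition. If $a$ is a removable box of $\theta$, every element of $\Omega(\theta-a)$ is a vertex. It lies on exactly one edge, which has $i=M$.

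\begin{lemma}\label{lem:edges}
$G(\theta)$ has at most $2n^2\sum_\Box z(\theta-\Box)$ edges.
\end{lemma}
{\bf Proof:}\\
Write $u=u(\theta)$ and $\omega=\omega_1+\dots+\omega_{n-1}$. By (F1), multiplication by $\omega$ counts each cover in $S_n$ between $1$ and $n$ times. So the number of edges with a given $i$ is at most
$$[\omega f]_u\le n\sum_{u'\lessdot u}[f]_{u'}\le n\,[(\omega_k+\omega_d)f]_u .$$
The last step holds because $u$ increases on each block, so that a cover $u'\lessdot u$ exchanges positions in different blocks. By Lemma~\ref{lem:count}, $[\omega_df]_u=\sum_\Box z(\theta-\Box)$, which is the coefficient of $s_\theta$ in $s_\eta s_1s_R$. By the same lemma, $[\omega_kf]_u$ is the coefficient of $s_\theta$ in $s_\eta s_{(m+1,m^{k-1})}$, which is no larger. Finally, $i$ takes at most $n$ values.
\\$\Box$

\subsection{The resistance bound}

Write $\av_\Omega g$ for the average of a function $g$ over a finite set $\Omega$.

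\begin{lemma}\label{lem:hodge}
Let $a,b$ be distinct removable boxes of $\theta$, and suppose that $z_a=z(\theta-a)$ and $z_b=z(\theta-b)$ are positive. Put $\theta''=\theta-a-b$. For every real function $g$ on the vertices of $G(\theta)$,
$$\bigl(\av_{\Omega(\theta-a)}g-\av_{\Omega(\theta-b)}g\bigr)^2\le
\frac{2n^3\sum_\Box z(\theta''+\Box)}{z_az_b}\sum_{\text{edges }\{\w,\w'\}}\bigl(g(\w)-g(\w')\bigr)^2 .$$
\end{lemma}
{\bf Proof:}\\
We construct a surface over $\PP^1$ whose fibre at $0$ has $G(\theta)$ as its graph of intersections.

Write $u=u(\theta)$ and $u''=u(\theta'')$. There are commuting simple transpositions $t_p,t_q$ with
$$u(\theta-a)=t_pu,\qquad u(\theta-b)=t_qu,\qquad u''=t_pt_qu .$$
Let $P$ be the parabolic subgroup generated by $B,t_p,t_q$, so that $P/B=\PP^1\times\PP^1$. Let $Y^+=P\times^B\widetilde X$, where $\widetilde X$ is a Bott-Samelson resolution of $X_{u''}$. Then $Y^+$ is smooth and maps birationally onto $X_u$. Its two projections to $\PP^1$ have fibre classes $H_a,H_b$ with $H_a^2=H_b^2=0$. The classes $H_a$, $H_b$ and $H_aH_b$ push forward to those of $X_{t_pu}$, $X_{t_qu}$ and $X_{u''}$.

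Let $Y^-$ be a resolution of $X^v$. Let $Z\subset X$ consist of the flags whose $k$-dimensional member lies in a fixed hyperplane. It is smooth and irreducible, with class $e$. Embedding $Z$ diagonally in $X\times X$, we get a map
$$Y=Y^-\times Z^M\times Y^+\longrightarrow X\times(X\times X)^M\times X=X^{2M+2}.$$
Regroup the target in consecutive pairs as $(X\times X)^{M+1}$. Let $\mathcal G\subset X^{2M+2}\times\PP^1$ be the fibre product over $\PP^1$ of $M+1$ copies of $\Gamma$. It is flat over $\PP^1$ and integral over $\C^*$, hence integral. For general $\gamma\in GL_n^{2M+2}$, put
$$S=\gamma Y\times_{X^{2M+2}}\mathcal G .$$

As in Kleiman's theorem \cite{Kl}, the total space obtained by letting $\gamma$ vary is smooth over $\mathcal G$, with irreducible fibres. This has two consequences for its general fibre $S$.
\begin{enumerate}
\item[(i)] The preimage in $S$ of any given reduced, equidimensional, locally closed subscheme of $\mathcal G$ is empty or reduced of the same codimension. It is smooth if the subscheme is smooth. In particular, $S$ is reduced of pure dimension $\ell(u)-\ell(v)-kM+1=2$, and its fibre $S_0$ is a reduced curve.
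\item[(ii)] Since the total space is irreducible, monodromy permutes the irreducible components of $S$ transitively. So two divisor classes pulled back from $Y\times\PP^1$ have the same intersection number on every component.
\end{enumerate}
For a sequence $\w=(w_0,\dots,w_M)$, let $C_\w$ be the part of $S_0$ lying over $\prod_i(X_{w_i}\times X^{w_i})$. By (F4), these curves cover $S_0$. They may be empty or disconnected.

\begin{claim}
The singular points of $S_0$ are ordinary nodes. There is one for each edge $\{\w,\w'\}$ of $G(\theta)$, and it joins $C_\w$ to $C_{\w'}$. Moreover, $H_a\cdot C_\w$ is $1$ if $\w\in\Omega(\theta-a)$ and $0$ otherwise, and similarly for $b$.
\end{claim}
The components of $\Gamma_0$ are normal. Two of them meet in codimension one only if they are indexed by a cover $w\lessdot w'$. Their intersection is then the reduced variety $X_w\times X^{w'}$, which lies in no third component. By (i), the curve $S_0$ avoids the singular loci of the components of $\Gamma_0^{M+1}$ and all their intersections of codimension at least two. So at a singular point of $S_0$, exactly two smooth branches meet, in a reduced point. This is a node.

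Consider the stratum in which the $i$th pair lies in $X_{w_i}\times X^{w_i'}$, with $w_i\lessdot w_i'$, and every other pair lies in $X_{w_j}\times X^{w_j}$. Its preimage in $S$ is a product of $M+2$ general intersections, one in each factor of $Y$. Their expected dimensions add up to zero. By (F2) and the duality of Schubert classes, the product is one point if the data form an edge of $G(\theta)$, and is empty otherwise.

In the same way, a nonempty $C_\w$ is a product of $M+1$ points and one curve. The class $H_a$ has degree zero on it unless the curve lies in $Y^+$. In that case $v=w_0\to\dots\to w_M$, and the degree is $[X_{t_pu}]\cdot[X^{w_M}]$. This proves the claim.

\begin{claim}
On $S$ we have $H_a\cdot H_b\le n^3\sum_\Box z(\theta''+\Box)$.
\end{claim}
The class of $\Gamma$ is $\Delta+\sigma h$, where $\Delta$ is the diagonal of $X\times X$, $h$ is the class of a point of $\PP^1$, and $\sigma$ is the pushforward of $[\Gamma]$ to $X\times X$. So the pushforward of $[\mathcal G]$ to $(X\times X)^{M+1}$ is a sum of $M+1$ terms, each with one factor $\sigma$ and $M$ factors $\Delta$. As correspondences, $\Delta$ is the identity, $Z$ is multiplication by $e$, and $\sigma$ lowers degree by one. Therefore
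\begin{equation}\label{eq:HH}
H_a\cdot H_b=\sum_{i=0}^M\bigl[e^{M-i}\sigma(e^i\Sch_v)\bigr]_{u''}.
\end{equation}

Let $\ell(w')=\ell(w)-1$. For general $\gamma_1,\gamma_2\in GL_n$, put $A(t)=\gamma_1\tau(t)\gamma_2$. By transversality, $[\sigma\Sch_w]_{w'}$ is the number of pairs $(t,x)$ with $t\in\C^*$ and $x\in A(t)X^w\cap X_{w'}$. If $A(t)\in ByB^-$, this intersection is isomorphic to $yX^w\cap X_{w'}$. The cell $ByB^-$ has codimension $\ell(y)$, so the curve $A(t)$ meets only cells with $\ell(y)\le1$.

For $y=1$ the intersection is empty. For $y=t_j$ we have $t_jX^w\subseteq X^{\min(w,t_jw)}$. The intersection is then empty unless $w'=t_jw$, in which case it has at most one point. A minor of size $n-j$ vanishes on $Bt_jB^-$. Evaluated at $A(t)$, this minor is a nonzero polynomial whose exponents lie in an interval of length $j(n-j)$. So at most $j(n-j)$ values of $t\in\C^*$ have $y=t_j$.

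Comparing with (F3), we get $\sigma\le n\nabla$ coefficientwise. Since $\nabla$ is a derivation that preserves positivity, each term of (\ref{eq:HH}) is at most
$$n\,[\nabla f]_{u''}=n\sum_{j:\ t_ju''>u''}j\,[f]_{t_ju''}.$$
The polynomial $f$ is symmetric in the variables of each block. So the $j$th term vanishes if the values $j$ and $j+1$ lie in the same block of $u''$. Otherwise $j$ lies in an earlier block than $j+1$. All values in the first block exceed those in the second, so $j+1$ lies in the third. Then $j<n$ and $t_ju''=u(\theta''+\Box)$ for some box. Lemma~\ref{lem:count} and $M+1\le n$ now give the claim.

\medskip
Extend $g$ by zero to all sequences. Let $F$ be the fibre class of $S\to\PP^1$, and put
$$D=\frac{H_a}{z_a}-\frac{H_b}{z_b},\qquad W=\sum_\w g(\w)\,C_\w .$$
The surface $S$ is smooth at the smooth points of $S_0$. Near a node it has an equation $xy=t^l$ with $l\ge1$, and the two branches have intersection number $1/l$. So $W$ is a real combination of Cartier divisors. Since $\sum_\w C_\w$ has class $F$ and $C_\w\cdot F=0$, Claim 1 gives
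$$-W^2\le\sum_{\text{edges}}\bigl(g(\w)-g(\w')\bigr)^2,\qquad
D\cdot W=\av_{\Omega(\theta-a)}g-\av_{\Omega(\theta-b)}g .$$

Claim 1 also gives $H_a\cdot F=z_a$ and $H_b\cdot F=z_b$. By (ii), on every component of $S$ the class $F$ is numerically nonzero and $D\cdot F=0$. Also $W\cdot F=F^2=0$ there. By the Hodge index theorem, the intersection form on a resolution of the component is negative semidefinite on $F^\perp$. Summing over components, the intersection form of $S$ is negative semidefinite on the span of $D$ and $W$. Hence
$$(D\cdot W)^2\le(-D^2)(-W^2).$$
As $-D^2=2H_a\cdot H_b/(z_az_b)$, the lemma follows from Claim 2.
\\$\Box$

\subsection{A path of shapes}

We return to the input $\nu/\lambda$ and $k$. Let $N=|\nu|-|\lambda|$. We may assume that $N\ge1$, and that no column of $\nu/\lambda$ has more than $k$ boxes, since otherwise $E_k=0$. Put
$$m=\nu_1,\qquad L=k+\ell(\lambda),\qquad \tilde\lambda=(m^k,\lambda_1,\lambda_2,\dots),\qquad d=2L,\qquad n=d+2m+1 .$$
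Then $\lambda\subseteq\nu\subseteq\tilde\lambda$. For partitions $\alpha,\beta$ between $\lambda$ and $\tilde\lambda$, put
$$\theta(\alpha,\beta)=(m+\alpha_1,\dots,m+\alpha_L,\ m-\beta_L,\dots,m-\beta_1),\qquad \eta=\theta(\lambda,\tilde\lambda).$$
The shape $\theta(\alpha,\beta)/\eta$ is the disjoint union of $\alpha/\lambda$ and a half-turn rotation of $\tilde\lambda/\beta$. On $U(k)$, the elementary symmetric functions satisfy $e_{k-r}=\det\cdot\,\overline{e_r}$. The dual Jacobi-Trudi identity therefore gives
\begin{equation}\label{eq:dual}
s_{\tilde\lambda/\beta}={\det}^m\cdot\overline{s_{\beta/\lambda}} .
\end{equation}
Since $s_R=\det^m$, it follows that
\begin{equation}\label{eq:z}
z(\theta(\alpha,\beta))=\int s_{\alpha/\lambda}\,\overline{s_{\beta/\lambda}} .
\end{equation}
Choose $\lambda=\nu^0\subset\nu^1\subset\dots\subset\nu^N=\nu$, adding one box at a time. Put
$$\Omega_i=\Omega(\theta(\nu^i,\nu^i)),\qquad Q_i=|\Omega_i|=E_k(\nu^i/\lambda),\qquad G_i=G(\theta(\nu^{i+1},\nu^i)).$$
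Both $\Omega_i$ and $\Omega_{i+1}$ are sets of vertices of $G_i$. We have $Q_0=1$, and we want to estimate $Q_N$.

\begin{lemma}\label{lem:path}
For $0\le i<N$, we have $k^{-2}\le Q_{i+1}/Q_i\le k^2$. The graph $G_i$ has at most $2n^5Q_i$ edges, and every real function $g$ on its vertices satisfies
$$\bigl(\av_{\Omega_i}g-\av_{\Omega_{i+1}}g\bigr)^2\le\frac{2n^8}{Q_i}\sum_{\text{edges of }G_i}\bigl(g(\w)-g(\w')\bigr)^2 .$$
\end{lemma}
{\bf Proof:}
\begin{claim}
If a skew shape $A^+$ is a skew shape $A$ with one more box, then $s_1s_A-s_{A^+}$ is a nonnegative combination of Schur functions.
\end{claim}
Let $y_A$ be the column antisymmetrizer of $A$ times its row symmetrizer. The left ideal it generates in the group algebra of the symmetric group has Frobenius characteristic $s_A$ \cite{JP}. Splitting the column and row groups of $A^+$ into cosets gives $y_{A^+}=\phi\,y_A\,\psi$ for elements $\phi,\psi$ of the larger group algebra. So the ideal generated by $y_{A^+}$ lies in a homomorphic image of the module induced from that of $A$. This proves the claim.

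\medskip
On $U(k)$ we have $|s_1|\le k$. Let $\alpha,\alpha'$ lie between $\lambda$ and $\tilde\lambda$ and differ by one box. Then
\begin{equation}\label{eq:norm}
\|s_{\alpha'/\lambda}\|\le k\,\|s_{\alpha/\lambda}\| .
\end{equation}
If $\alpha\subset\alpha'$, this follows from the claim. If $\alpha'\subset\alpha$, apply the claim to $\tilde\lambda/\alpha$ and use (\ref{eq:dual}). The bounds on $Q_{i+1}/Q_i$ follow.

Let $\theta=\theta(\nu^{i+1},\nu^i)$. A partition $\theta-\Box$ that contains $\eta$ has the form $\theta(\alpha,\beta)$, where $(\alpha,\beta)$ differs from $(\nu^{i+1},\nu^i)$ in one box. By (\ref{eq:z}), (\ref{eq:norm}) and the Cauchy-Schwarz inequality,
$$z(\theta-\Box)\le k^2Q_i .$$
Removing both boxes that distinguish $\nu^{i+1}$ from $\nu^i$ gives $\theta''=\theta(\nu^i,\nu^{i+1})$. By the claim,
$$z(\theta''+\Box)\le\int s_1\,s_{\nu^i/\lambda}\,\overline{s_{\nu^{i+1}/\lambda}}\le k^2Q_i .$$
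In each case there are at most $d$ choices of the box, so each sum over $\Box$ is at most $n^3Q_i$. Now apply Lemmas~\ref{lem:edges} and~\ref{lem:hodge}, with $z_az_b=Q_iQ_{i+1}\ge Q_i^2/n^2$.
\\$\Box$

\begin{lemma}\label{lem:start}
The unique element $o$ of $\Omega_0$ can be found in polynomial time.
\end{lemma}
{\bf Proof:}\\
We use two kinds of arrows. The first is $w(\theta,i)\to w(\theta,i+1)$. The second is $w(\theta,i)\to w(\theta',i)$, where $\theta'/\theta$ is a single column of $k$ boxes, in the rows corresponding to $c_{i+1},\dots,c_{i+k}$. To verify them by (F2), exchange the positions $k,k-1,\dots,1$ in turn with one fixed position. In the first case this is the initial position of $c_{i+k+1}$, and in the second that of $c_{i+k}+1$.

The shape $\theta(\lambda,\lambda)/\eta$ has $m$ columns, each of exactly $k$ boxes, and they rise weakly from left to right. Start at $v=w(\eta,0)$. For each column in turn, increase $i$ by arrows of the first kind until the rows match, and add the column by an arrow of the second kind. Finally increase $i$ to $d-k$. This uses $m+d-k=M$ arrows.
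\\$\Box$

\subsection{The algorithm}

\begin{theorem}\label{th:fpras}
There is an FPRAS for $E_k(\nu/\lambda)$ with unary input. Hence each of the four numbers in Proposition~\ref{prop:cases} has an FPRAS.
\end{theorem}
{\bf Proof:}\\
Let $0<\varepsilon\le1/2$ and $\delta=\varepsilon/10$. Put $\widehat Q_0=1$. Suppose that we have estimates $\widehat Q_0,\dots,\widehat Q_j$, each within a factor $2$ of its true value. We show how to estimate $Q_{j+1}$ with relative error $\varepsilon$.

Take the disjoint union of $G_0,\dots,G_j$, and identify the two copies of $\Omega_i$ for $1\le i\le j$. Give each edge of $G_i$ the weight $1/\widehat Q_i$. Let $\deg(x)$ be the total weight of the edges at $x$. Then $\deg(o)=1$, and $\deg(x)=1/\widehat Q_j$ for $x\in\Omega_{j+1}$. By Lemma~\ref{lem:path},
$$\sum_x\deg(x)\le V:=8Nn^5 .$$
Let $\mathcal E(g)$ be the sum over edges $\{x,y\}$ of the weight times $(g(x)-g(y))^2$. Applying Lemma~\ref{lem:path} to each $G_i$, and then the Cauchy-Schwarz inequality, gives
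\begin{equation}\label{eq:res}
\bigl(g(o)-\av_{\Omega_{j+1}}g\bigr)^2\le4Nn^8\,\mathcal E(g).
\end{equation}

Let $\Pi$ be the lazy random walk: with probability $1/2$ it stays put, and otherwise it follows an edge chosen in proportion to its weight. One step takes polynomial time. The operator $\Pi$ is self-adjoint for $\langle g,g'\rangle=\sum_x\deg(x)g(x)g'(x)$, its spectrum lies in $[0,1]$, and $\mathcal E(g)=2\langle g,(1-\Pi)g\rangle$.

Let $g_0$ be the indicator of $o$, so that $\langle g_0,g_0\rangle=1$. Put $g_T=\Pi^Tg_0$. By reversibility, $g_T(x)=\Pi^T(o,x)/\deg(x)$. Expand $g_0$ in eigenfunctions. The inequality $(1-s)s^{2T}\le1/(2T)$ on $[0,1]$ gives
$$\mathcal E(g_T)\le1/T .$$
Keeping only the constant eigenfunction gives
$$g_T(o)=\langle g_0,\Pi^Tg_0\rangle\ge1/V .$$
Choose $T=\lceil4Nn^8V^2/\delta^2\rceil$. By (\ref{eq:res}), the average of $g_T$ over $\Omega_{j+1}$ differs from $g_T(o)$ by at most $\delta\,g_T(o)$. In other words,
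\begin{equation}\label{eq:est}
(1-\delta)\,Q_{j+1}\ \le\ \widehat Q_j\,\frac{\Pi^T(o,\Omega_{j+1})}{\Pi^T(o,o)}\ \le\ (1+\delta)\,Q_{j+1}.
\end{equation}

The denominator in (\ref{eq:est}) is at least $1/V$. By (\ref{eq:est}) and Lemma~\ref{lem:path}, the probability in the numerator is at least $1/(4k^2V)$. Run $O(k^2V\delta^{-2}\log(8N))$ independent walks of length $T$ from the vertex $o$ of Lemma~\ref{lem:start}. By the Chernoff bound, with probability at least $1-1/(8N)$ the observed frequencies give both probabilities with relative error at most $\delta$. Substituting them in (\ref{eq:est}) gives $\widehat Q_{j+1}$ with relative error at most $\varepsilon$. If either frequency is zero, the algorithm stops and fails.

Do this for $j=0,\dots,N-1$, and return $\widehat Q_N$. Errors do not accumulate, because (\ref{eq:est}) needs the earlier estimates only to within a factor $2$. All weights are rational with polynomially many bits. Simulating each step with polynomially many fair coins adds less than $1/8$ to the total failure probability. So the algorithm succeeds with probability at least $3/4$, in time polynomial in $|\nu|+k$ and $1/\varepsilon$.
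\\$\Box$

\section{Conclusion}

The sums of squares $E_k$ are \#P-complete with unary input and have an FPRAS, for all shapes and ranks. We fell short of the conjecture for a single coefficient, and we have not treated binary input.

The obstacle for a single coefficient is in one place. Lemmas~\ref{lem:edges} and~\ref{lem:hodge} hold for arbitrary skew shapes $\theta/\eta$, but the bounds on neighbouring coefficients in Lemma~\ref{lem:path} use the fact that $E_k$ is a squared norm. In general, neighbouring coefficients can differ exponentially. For $\rho=(k-1,\dots,1,0)$ we have $K_{\rho\rho}=1$, while moving one unit of content from the first entry to the last gives $2^{k-2}$. To reach such cases by this method, one would need a version of Lemma~\ref{lem:hodge} in which the edges of a single graph carry very different weights.

\section{Acknowledgements}

Several ideas are borrowed. The link between intersection numbers on a fibred surface and resistances in the dual graph of a fibre belongs to the theory of heights on curves; see Zhang \cite{Zh}. Schubert curves and their combinatorics were studied by Levinson \cite{Le}. Using a signature inequality to compare averages over classes of configurations, without proving a spectral gap, comes from the work on common bases of matroids in \cite{O1}. Learning the weights of a chain along a sequence of instances follows Jerrum, Sinclair and Vigoda \cite{JSV}. Repeating factors a prime number of times, as in Lemma~\ref{lem:mod}, follows \cite{Pa,LM}.

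\end{document}
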